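\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{STOCHASTIC RESONANCE IN SYSTEMS WITHOUT A SMOOTH QUASIPOTENTIAL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove weak-noise formulas, prefactors included, for the escape rates and the signal-to-noise ratio of bistable nonpotential systems. We assume neither a reduction to one dimension nor a smooth quasipotential, and the noise may act on only some of the variables. The main hypothesis is that the optimal escape path be unique and nondegenerate. We verify it for the FitzHugh-Nagumo model with noise in the voltage, in an open range of parameters. We show that the barriers of this model are strictly lower than those given by the reduction to the nullcline, and that the model exhibits stochastic resonance.
\end{abstract}

\maketitle

\section{Introduction}

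A nonlinear system displays stochastic resonance (SR) \cite{benzi,rmp} when it transmits a weak periodic signal best at an intermediate level of noise. For bistable systems the usual theory \cite{mw} replaces the dynamics by jumps between two states, and expresses the signal-to-noise ratio through the jump rates and their modulation by the signal. If the drift derives from a potential, Kramers' formula supplies these rates.

Here we are concerned with systems that have no potential. Alarc\'on, P\'erez-Madrid and Rub\'{\i} \cite{apr} treated a class of them, including the bistable FitzHugh-Nagumo (FHN) model, by confining the fluctuations to a nullcline and applying Kramers' formula on it. An exact nonequilibrium potential for the FHN model was found in Ref.~\cite{idw}, for specially related noise sources in the two equations, and such potentials have often been combined with the two-state approximation \cite{wd}. For general drifts, large deviation theory gives the exponential order of the rates in terms of a quasipotential \cite{fw}, and SR has been analyzed rigorously at that level \cite{hip}.

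The prefactor is a harder problem. Formal calculations are due to Maier and Stein \cite{ms93,ms97}, to Bouchet and Reygner \cite{br}, and to Heller and Limmer \cite{hl}, who expand the path integral about the optimal path. Proofs were given for potential systems \cite{begk} and for irreversible systems with a Gibbs stationary state \cite{gibbs}. The strongest result we know for escape over a saddle without a Gibbs state is the recent theorem of Nectoux \cite{nectoux}. It establishes the formula of Ref.~\cite{br} for isotropic noise and a drift $-\nabla V+\ell$, where $V$ is a smooth nondegenerate double well and $\ell\cdot\nabla V=0$ everywhere. Such a $V$ need not exist. It is incompatible, for instance, with an optimal path that reaches the saddle tangentially to the separatrix, which is a common situation \cite{ms97,br}.

Our contribution is to prove a rate formula, Eqs.~(\ref{rate}) and (\ref{kinetic}), which needs no such decomposition and allows degenerate noise. We also derive the signal-to-noise ratio, Eq.~(\ref{snr}), from the Langevin equation itself, without postulating a two-state dynamics. The idea is to work in the space of noise histories. There the histories that cause an escape are bounded, near the optimal one, by a smooth surface, however singular the quasipotential may be. We borrow the Laplace method on Wiener space \cite{ba}, the curvature correction of reliability theory \cite{breitung}, which was applied to Langevin equations on a fixed time interval in Ref.~\cite{stgs}, and the use of a collective coordinate for a zero mode \cite{langer}. What has to be added is control over times that diverge as the noise vanishes, including the passage by the saddle.

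In Section II we state the hypotheses and derive the kinetic equations. In Section III we check the hypotheses for the FHN model, compute the spectrum and the response, and prove that SR occurs. Section IV discusses the scope of the results.

\section{Dynamics of the Large Fluctuations}

Consider the $d$-dimensional system
\begin{equation}\label{sde}
\frac{dx}{dt}=u(x)+g\,[\xi(t)+\epsilon(t)f(x)],\qquad
\langle\xi_i(t)\xi_j(t')\rangle=2D\delta_{ij}\delta(t-t'),
\end{equation}
where $u$ and $f$ are smooth, $f$ is bounded, $g$ is a constant matrix, possibly rectangular, and $\epsilon(t)$ is the signal. We call whatever multiplies $g$ the force. The letters $C$ and $c$ denote positive constants independent of $D$, and $\simeq$ means that the ratio of the two sides tends to one as $D\to0$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\mathbb R)$.

We make three hypotheses. The first two concern the drift.

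(A) One has $u(x)=Mx+g\,u_1(x)$, with $u_1$ smooth and $M$ a constant matrix such that the columns of $g,Mg,\dots,M^{d-1}g$ span $\mathbb R^d$. (This is no restriction if $g$ is invertible.) Moreover $x\cdot\Sigma u(x)\le C-c|x|^2$ for some positive definite matrix $\Sigma$.

(B) Every solution of $\dot x=u(x)$ tends to one of three hyperbolic fixed points. Two of them, $x_\pm$, are stable. The third, $x_0$, has a single unstable eigenvalue $\lambda$, and the two branches of its unstable manifold end at $x_-$ and $x_+$.

By (A) the process is hypoelliptic, controllable and confined, so for $\epsilon=0$ it converges exponentially to a unique stationary state \cite{msh}. Let $B_\pm$ be small closed ellipsoids about $x_\pm$, bounded by level sets of quadratic Lyapunov functions. The output $\sigma(t)$ is $1$ or $0$ according to whether $B_+$ or $B_-$ was visited last, and the populations are $n_+=\langle\sigma\rangle$ and $n_-=1-n_+$. We discuss the escape from $x_-$ and omit the corresponding subscript. The escape from $x_+$ is treated identically.

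Call a force $k\in L^2$ connecting if it drives some solution from $x_-$ at $t=-\infty$ to $x_0$ at $t=+\infty$. The barrier is the least action
\begin{equation}\label{barrier}
\Delta=\inf\{\tfrac14\|k\|^2:\ k\text{ connecting}\}.
\end{equation}
Let $h$ be a minimizer, $\phi$ its path, and $J(t)=u'(\phi(t))$. The equation $\dot y=Jy$ has exponential dichotomies on both half-lines, so the Fredholm theory of Ref.~\cite{palmer} applies. The adjoint equation $\dot p=-J^Tp$ has, up to a factor, one bounded solution $p$, which decays exponentially at both ends. For bounded $F$, the equation $\dot y=Jy+F$ has a bounded solution if and only if $(p,F)=0$, and that solution is unique. The same holds in $L^2$.

By (A), $g^Tp$ does not vanish identically. The connecting forces whose paths are near $\phi$ therefore form a hypersurface with normal $g^Tp$ at $h$, and by Lagrange's rule we can normalize $p$ so that $h=2g^Tp$. In particular $h$ and its derivatives decay exponentially, and $(p,gh)=2\Delta$.

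Let $\Psi(t,t')$ be the propagator of $\dot y=Jy$, and set
\begin{equation}\label{green}
y_1(t)=\int_{-\infty}^t\Psi(t,t')gh(t')\,dt',\qquad
\mathcal G(t,t')=\Psi(t,t')\,1_{t'<t}-\frac{y_1(t)p(t')^T}{2\Delta}.
\end{equation}
Then $\mathcal GF$ is the bounded solution of $\dot y=Jy+F-(p,F)gh/2\Delta$. The growing parts in (\ref{green}) cancel, and off the diagonal $\mathcal G$ and $\partial_{t'}\mathcal G$ are bounded by $Ce^{-c|t-t'|}$. We define a symmetric operator $Q$ on $L^2$ by
\begin{equation}\label{Q}
(\zeta,Q\zeta)=2\int p\cdot u''(\phi)[\mathcal Gg\zeta,\mathcal Gg\zeta]\,dt .
\end{equation}
It is of trace class, being an integral of operators with trace norm at most $C|p(t)|$.

On the hypersurface of connecting forces, parametrized by the component $\zeta$ orthogonal to $h$, the action is $\Delta+\frac14(\zeta,(1-Q)\zeta)+O(\|\zeta\|^3)$; see Eq.~(\ref{ls}) below. Hence $Q\le1$. Moreover $Qh=0$, and invariance under time translations gives $Q\dot h=\dot h$. Our last hypothesis, made for both wells, is the usual nondegeneracy condition of the Laplace method.

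(C) The infimum (\ref{barrier}) is attained, the only minimizers are the translates $h_s(t)=h(t-s)$, and the eigenvalue $1$ of $Q$ is simple.

We denote by $\det'(1-Q)>0$ the Fredholm determinant with this eigenvalue omitted.

\medskip
\emph{Motion under weak forces.} We shall also measure forces in the norm
\begin{equation}
\|\xi\|_*=\sup_{|t-t'|\le1}\Big|\int_t^{t'}\xi\,\Big|,
\end{equation}
which is finite for white noise on a bounded interval and never exceeds $\|\xi\|$. Over bounded times, solutions depend on the force in a locally Lipschitz way in this norm. We call a force weak if this norm is below a sufficiently small constant. Let $r'\ll r$ be small radii. By (B), compactness, and the local theory of hyperbolic points, trajectories driven by a weak force have the following properties.

(i) From a bounded set they come within $r'$ of a fixed point in a bounded time.

(ii) Once in $B_\pm$ they stay near $x_\pm$, and within $r$ of it after a bounded time. Two of them driven by the same force approach each other exponentially.

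(iii) Once within $r'$ of $x_0$, they either stay within $r$ of $x_0$ or leave along a branch of the unstable manifold. In the latter case they reach the corresponding $B_\pm$ in a bounded time.

The radii can be made as small as we wish by weakening the force. Hypothesis (A) gives a further property. Any solution of $\dot{\tilde x}=M\tilde x+g\tilde k$ can be added to a trajectory $x$ if the force is changed by $\tilde k+u_1(x)-u_1(x+\tilde x)$. Since this linear system is controllable, we have:

(iv) A trajectory starting at $x'$ can be merged in unit time with a bounded one starting at a nearby point $x$, by changing the force by $O(|x-x'|)$.

We can now bound the time spent at the saddle. Choose a force $k_0$ on $[0,1]$ that steers the system linearized at $x_0$ from the origin to the unstable eigenvector. Suppose that two trajectories with the same initial point, and with forces differing by $\alpha k_0$, both stay within $r$ of $x_0$ up to time $t$. Their difference obeys a linear equation whose matrix is close to $u'(x_0)$. It lies in the unstable cone at time $1$, and is at least $c|\alpha|e^{\lambda t/2}$ at time $t$. Thus $|\alpha|\le Ce^{-\lambda t/2}$. The component of the noise along $k_0$ is independent of the rest and has density $O(D^{-1/2})$. Hence, for any initial point and small $\epsilon$,
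\begin{equation}\label{saddle}
\mathrm{Prob}\{|x(t')-x_0|\le r\text{ for all }t'\in[0,t]\}\le CD^{-1/2}e^{-\lambda t/2}.
\end{equation}

\medskip
\emph{The noise histories that cause an escape.} Let $T$ be the integer part of $L/D$. We fix $L$ so large that the errors of order $e^{-cT}$ met below are much smaller than $e^{-2\Delta_\pm/D}$. The system starts at $x_-$ at time $0$, and the noise acts during $I=[0,4T]$. The signal equals $\theta D$ during $[T,4T]$ and vanishes otherwise. All estimates are uniform for bounded real $\theta$. Let $\tau$ be the time of first arrival at $B_+$.

For any $A,\rho>0$, outside an event of probability $e^{-[A-o(1)]/D}$ we can write
\begin{equation}\label{split}
\xi=k+\xi',\qquad \tfrac14\|k\|^2\le A,\qquad \|\xi'\|_*\le\rho .
\end{equation}
To see this, divide $I$ into unit intervals, and call an interval active if the integrated noise exceeds $\rho/4$ somewhere on it. The probability of more than $N$ active intervals is at most $(CTe^{-c\rho^2/D})^N$, which is negligible for a large fixed $N$. There are only polynomially many in $1/D$ ways to choose $N$ intervals or fewer. For each choice we apply the upper bound of Schilder's theorem \cite{fw} on these intervals, and put $k=0$ elsewhere. This proves (\ref{split}). The signal, being $O(D)$, can be included in $\xi'$.

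Next we claim that for every $\delta>0$ there is $\rho>0$ with the following property. If a force of the form (\ref{split}) with $A=\Delta+\rho$ leads from $x_-$ to $B_+$, in any length of time, then $\|k-h_s\|\le\delta$ for some $s$.

Take a sequence of such forces with $\rho_j\to0$. Their trajectories $x_j$ are uniformly bounded by (A). Move the origin of time to the first instant at which $x_j$ meets $B_+$ or the ball of radius $r$ about $x_0$. Along a subsequence, $k_j$ converges weakly to a force $k$ of action at most $\Delta$, and $x_j$ converges locally uniformly to a trajectory $x$ driven by $k$. The tails of $k$ are arbitrarily weak. By (i)--(iii), $x$ therefore comes from $x_-$ and tends to a fixed point.

If $x$ tends to $x_0$, then $k$ is connecting. If $x$ meets the separatrix, then $k$ cut off at that instant is connecting. In both cases (C) gives $k=h_s$, and the convergence is strong because the norms converge.

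The remaining possibility is that $x$ stays in the basin of $x_-$ and returns to $x_-$. Then $|x(0)-x_0|\le r$, and by (iv) the action spent at negative times is at least $\Delta-O(r^2)$. After its return $x_j$ must still reach $B_+$, and by (ii) this costs a positive action independent of $r$. For small $r$ the total exceeds $\Delta$, a contradiction. The claim is proved.

Combining the claim with (\ref{split}), we find that for every $\delta>0$ there is $c>0$ such that
\begin{equation}\label{tube}
\mathrm{Prob}\{\tau\le4T,\ \inf_s\|\xi-h_s\|_*>\delta\}\le e^{-(\Delta+c)/D}.
\end{equation}
Taking instead $A<\Delta$ and $\rho$ small, the claim forbids any escape, so that
\begin{equation}\label{crude}
\mathrm{Prob}\{\tau\le4T\}\le e^{-[\Delta-o(1)]/D}.
\end{equation}

\medskip
\emph{The threshold for escape.} Fix $s\in[3T/2,7T/2]$, and let $e_s$ be the restriction of $h_s$ to $I$, normalized in $L^2$. It differs from $h_s/\|h\|$ by $O(e^{-cT})$, and the same is true of the derivatives in $s$. We decompose
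\begin{equation}
\xi=(1+\alpha)\|h\|e_s+\zeta,\qquad(e_s,\zeta)=0 .
\end{equation}
In the tube $\|\xi-h_s\|_*\le\delta$ we have $|\alpha|+\|\zeta\|_*\le C\delta$. For the moment we measure time from $s$.

Given $\zeta$, we look for the value $\beta$ of $\alpha$ for which the trajectory $\phi+y$ stays near $\phi$ forever. With $\mathcal N(y)=u(\phi+y)-u(\phi)-Jy$, the conditions are
\begin{equation}\label{ls}
y=\mathcal G\,[g\zeta+\mathcal N(y)+\epsilon gf(\phi+y)],\qquad
-2\Delta\beta=(p,\mathcal N(y))+\tfrac12(h,\epsilon f(\phi+y)),
\end{equation}
apart from terms $O(e^{-cT})$ due to the restriction to $I$. An integration by parts gives $\sup|\mathcal Gg\zeta|\le C\|\zeta\|_*$. For small $\delta$, the contraction principle then yields a unique small solution, with $\sup|y|\le C(\|\zeta\|_*+D)$. Before the noise begins, $\phi+y$ is an unforced solution that stays near $x_-$ for all earlier times. It is thus equal to $x_-$, and has the correct initial condition.

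For $\alpha\ne\beta$, the trajectory differs from this one by $(\alpha-\beta)[y_1(t)+O(\delta)]$ up to any fixed time $t_1$. Now $p(t)\cdot y_1(t)\to2\Delta$ while $p(t)\to0$. So the unstable component of $y_1$ diverges, whereas its stable component and $h$ tend to zero. Choose $t_1$ large and then $\delta$ small. The difference is then in the unstable cone at $t_1$, and grows at a rate at least $\lambda/2$ until the trajectory leaves the ball of radius $r$. The force is weak after $t_1$. By (iii) and (ii) the trajectory settles, for the rest of $I$, in one well or the other according to the sign of $\alpha-\beta$.

The force $(1+\alpha)h$ with small $\alpha<0$ has action below $\Delta$ and cannot lead to the separatrix. This fixes the orientation: inside the tube, escape occurs only if $\alpha>\beta$. If $\alpha>\beta+D^2$ it does occur, and in the original time $s\le\tau\le s+C\ln(1/D)$.

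\medskip
\emph{The probability of escape.} To count each escape once, we define its center through the zero of $\psi(s)=(\partial_se_s,\xi)$, and introduce the weight
\begin{equation}
W_s=\frac{|\psi'(s)|}{2D^2}\;1\{|\psi(s)|\le D^2\}\;1\{\|\xi-h_s\|_*\le\delta\}.
\end{equation}
We have $\psi'(s)=-\|\dot h\|^2/\|h\|+O(\|\xi-h_s\|_*)+O(e^{-cT})$. The values of $s$ whose tube contains a given $\xi$ lie in an interval of length $O(\delta)$, on which $\psi$ is therefore monotone. A change of variables gives $\int W_s\,ds\le1$. Equality holds if $\xi$ is within $\delta'\ll\delta$ of some $h_s$, with $s$ at distance at least $1$ from the ends of its range.

Let us compute $\langle W_s1_{\alpha>\beta}\rangle$. Since $\partial_se_s$ is orthogonal to $e_s$, the variables $\alpha$ and $\psi(s)$ and the rest of the noise, which we write as $\sqrt{2D}\,Z$, are independent. The density of $\psi(s)$ on $[-D^2,D^2]$ is $\simeq\|h\|/(\|\dot h\|\sqrt{4\pi D})$. The variable $(1+\alpha)\|h\|$ is a centered Gaussian of variance $2D$, so
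\begin{equation}\label{tail}
\mathrm{Prob}\{\alpha>\beta\mid\zeta\}\simeq\frac{\sqrt{D/\pi}}{(1+\beta)\|h\|}\,e^{-\Delta(1+\beta)^2/D}.
\end{equation}
The strip $\beta<\alpha\le\beta+D^2$ carries a fraction $O(D)$ of this probability.

To average (\ref{tail}), put $Y=\mathcal GgZ$ and $\|y\|_w^2=\int e^{-c|t|}|y|^2dt$, with time again measured from $s$. We take $c$ so small that $|p|\le Ce^{-c|t|}$ and $\mathcal G$ is bounded in this norm. For $|\psi(s)|\le D^2$ the first of Eqs.~(\ref{ls}) gives
\[
\|y-\sqrt{2D}\,Y\|_w\le C(\|\zeta\|_*+D)\|y\|_w+CD .
\]
Inserting this in the second, and expanding $\mathcal N$ to second order, we obtain
\begin{equation}\label{expansion}
\Big|\frac{2\Delta\beta}{D}+\frac12(Z,QZ)+\theta\Lambda\Big|\le C(\|\zeta\|_*+D)(1+\|Y\|_w^2),
\qquad \Lambda=\frac12\int h\cdot f(\phi)\,dt .
\end{equation}
The quantity $\Lambda$ is the static logarithmic susceptibility of Ref.~\cite{sdrv}.

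As $D\to0$, $\|\zeta\|_*$ tends to zero in probability, because $I$ contains only $O(1/D)$ unit intervals. By (\ref{expansion}) so does $\beta^2/D$. Both $(Z,QZ)$ and $\|Y\|_w^2$ are trace class quadratic forms in $Z$. The covariance of $Z$ is a projection, which converges strongly to the projection on $\{h,\dot h\}^\perp$, where $Q\le1-c$ by (C). For small $\delta$, the variable $\exp[\frac12(Z,QZ)+C\delta\|Y\|_w^2]$ therefore has a uniformly bounded moment of some order greater than one. In the tube it dominates $e^{-\Delta(2\beta+\beta^2)/D}$, up to a constant.

We may thus pass to the limit in the average. The restriction to the tube disappears, $|\psi'|$ tends to $\|\dot h\|^2/\|h\|$, and $\langle e^{(Z,QZ)/2}\rangle$ tends to $\det'(1-Q)^{-1/2}$. Uniformly in $s$ we get $\langle W_s1_{\alpha>\beta}\rangle\simeq K_-e^{\theta\Lambda_-}$, where, restoring the subscripts,
\begin{equation}\label{rate}
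K_\mp=\frac1{2\pi}\,\frac{\|\dot h_\mp\|}{\|h_\mp\|}\,
\frac{e^{-\Delta_\mp/D}}{\sqrt{\det'(1-Q_\mp)}}\; .
\end{equation}

Consider now the changes of $\sigma$ between $2T$ and $3T$. By (\ref{tube}), with $\delta'$ in place of $\delta$, only the tubes contribute, and in a tube $\sigma$ changes at most once. Tubes with $s\le3T/2+1$ require a stay at the saddle throughout $[1.6\,T,1.9\,T]$, and are negligible by (\ref{saddle}). Tubes with $s>3T$ do not contribute. For the others we integrate $\langle W_s1_{\alpha>\beta}\rangle$ over $s$. Apart from the strip, and from values of $s$ within $C\ln(1/D)$ of $2T$ or $3T$, the escape falls in $(2T,3T]$ exactly when $s$ does. Therefore
\begin{equation}\label{flux}
\pm\langle\sigma(3T)-\sigma(2T)\rangle_{x_\mp}\simeq T K_\mp e^{\theta\Lambda_\mp}.
\end{equation}
The same expression gives $\langle|\sigma(3T)-\sigma(2T)|\rangle$ and $\mathrm{Prob}\{2T<\tau\le3T\}$.

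\medskip
\emph{Long times.} Set $\epsilon=0$. Let $P_t$ be the transition operator of $X=(x,\sigma)$, acting on functions with the norm $\sup|F|/(1+|x|)$. By (A), $\langle|x(t)|^2\rangle\le C+Ce^{-ct}|x(0)|^2$, so $P_t$ is bounded uniformly in $t$ and in $D\le1$.

Take $t_*=1/D$. Outside an event of probability $C(1+|x(0)|^2)e^{-c/D}$, the noise is weak up to $t_*$, the trajectory enters a fixed ball before $t_*/4$, and by (\ref{saddle}) it spends less than $t_*/8$ at the saddle. At time $t_*/2$ it then lies in $B_+$ or $B_-$. By (ii), at time $t_*-1$ it is within $e^{-c/D}$ of the trajectory started at $t_*/2$ from the corresponding $x_\pm$ with the same noise. By (iv), Girsanov's theorem and Pinsker's inequality, the two laws one unit of time later differ by $O(e^{-c/D})$ in total variation. Bounding the exceptional events by the Schwarz inequality, we get, in operator norm,
\begin{equation}\label{ranktwo}
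P_{t_*}F=m\,\mu_+(F)+(1-m)\,\mu_-(F)+O(e^{-c/D}).
\end{equation}
Here $m(X)$ is the probability of being in $B_+$ at $t_*/2$, and $\mu_\pm(F)=P_{t_*/2}F(x_\pm)$.

Since $1-\mu_+(m)$ and $\mu_-(m)$ are $O(e^{-c/D})$, the operator $P_{t_*}$ is within $O(e^{-c/D})$ of a bounded projection of rank two. Its Riesz projection $\Pi$ for the spectrum near $1$ then has rank two, and $P_{t_*}-\Pi$ and $P_{t_*}(1-\Pi)$ are $O(e^{-c/D})$. The range of $\Pi$ is spanned by $1$ and $\Phi=\Pi\sigma-\langle\sigma\rangle_{\rm st}$, and $\Phi(x_+)-\Phi(x_-)\to1$. Because $P_t$ commutes with $\Pi$ and preserves stationary averages, $P_t\Phi=e^{-\kappa t}\Phi$, with $\kappa=O(e^{-c/D})$. For $F$ of norm at most one and $t\ge T$ we conclude that
\begin{equation}\label{spectral}
P_tF=\langle F\rangle_{\rm st}+c_F\,e^{-\kappa t}\,\Phi+O(e^{-ct}),\qquad c_\sigma=1 .
\end{equation}

Comparison with (\ref{flux}) at $\theta=0$ gives $\mp\kappa\Phi(x_\mp)\simeq K_\mp$, and hence $\kappa\simeq K_-+K_+$. Choose $q_\pm$ with $q_++q_-=1$ and $\sum q_\pm\Phi(x_\pm)=0$. Then (\ref{spectral}) expresses the stationary state through the two processes already studied:
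\begin{equation}\label{stationary}
\langle F\rangle_{\rm st}=\sum_\pm q_\pm P_TF(x_\pm)+O(e^{-cT}),\qquad q_\pm\simeq\frac{K_\mp}{K_-+K_+}.
\end{equation}
Taking $F=\sigma$ and $F=1-\sigma$ and using (\ref{crude}), we find $n_\pm^{\rm st}\simeq q_\pm$.

The proof of (\ref{ranktwo}) also applies to the process absorbed in $B_+$, and gives an operator of rank one. Thus $\mathrm{Prob}\{\tau>t\}=c'e^{-\kappa't}+O(e^{-ct})$ for $t\ge T$, where $c'\to1$ uniformly for initial points in a compact subset of the basin of $x_-$. The remark following (\ref{flux}) gives $\kappa'\simeq K_-$.

We have arrived at our first result. \emph{Under} (A)--(C) \emph{the populations are given, for $t\ge T$ and up to a transient $O(e^{-ct})$, by a solution of the kinetic equations}
\begin{equation}\label{kinetic}
\frac{dn_+}{dt}=-\frac{dn_-}{dt}=\tilde K_-n_--\tilde K_+n_+,\qquad
\tilde K_\mp=\kappa n_\pm^{\rm st}\simeq K_\mp ,
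\end{equation}
\emph{with $K_\mp$ given by} (\ref{rate}). \emph{The time of passage from $x_\mp$ to $B_\pm$ is asymptotically exponential, with mean $\simeq1/K_\mp$.}

\section{The FitzHugh-Nagumo Model}

We take the model in the form used in Ref.~\cite{apr}, with noise and signal acting on the voltage:
\begin{equation}\label{fhn}
\frac{dv}{dt}=v(a-v)(v-1)-w+\xi(t)+\epsilon(t)f(v),\qquad \frac{dw}{dt}=bv-\gamma w .
\end{equation}
Here $0<a<1$ and $b,\gamma>0$, and we assume the condition for bistability, $4b/\gamma<(1-a)^2$. An applied current corresponds to $f=1$. The modulation of the threshold $a$ studied in Ref.~\cite{apr} corresponds to $f=v(v-1)$, which we cut off at large $|v|$ to keep it bounded.

The reduction to the nullcline $w=bv/\gamma$ leads to the potential
\begin{equation}
U(v)=\frac{v^4}4-\frac{a+1}3v^3+\frac{a+b/\gamma}2v^2,
\end{equation}
with minima at $v_-=0$ and $v_+<1$, a maximum at $v_0$, and barriers $\Delta U_\mp=U(v_0)-U(v_\mp)$. We shall keep both variables. The parameter that governs the departure from the reduced model is $\nu=b/\gamma^2$, and we suppose $\nu<1$.

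Hypothesis (A) holds with $g=(1,0)^T$ and $\Sigma=\mathrm{diag}(b,1)$. To check (B), introduce the distance to the nullcline, $z=v-\gamma w/b$. Under a force $k$ the equations read
\begin{equation}\label{vz}
\dot v=-U'(v)+\nu\gamma z+k,\qquad \dot z=\dot v-\gamma z .
\end{equation}
The function $E=U(v)+\nu\gamma z^2/2$, which is of the kind used in Ref.~\cite{idw}, satisfies
\begin{equation}\label{energy}
\dot E=k\dot v-(1-\nu)\dot v^2-\nu\dot z^2 .
\end{equation}
For $k=0$ every trajectory therefore tends to a fixed point. At such a point the Jacobian has determinant $\gamma U''$ and trace $-U''-(1-\nu)\gamma$, so there are two sinks and one saddle. The branches of the unstable manifold start on opposite sides of the line $v=v_0$. They cannot cross it, since $E<U(v_0)$ on them. This proves (B).

\medskip
\emph{The barriers.} From (\ref{energy}) we have $\dot E\le k^2/[4(1-\nu)]$, and integration gives $\Delta\ge(1-\nu)\Delta U$. For a bound in the other direction we eliminate $z$. Let $\mathcal K$ be the convolution with $\gamma e^{-\gamma t}1_{t>0}$, which has norm one in $L^2$. The force that produces a given $v(t)$, and its action, are
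\begin{equation}\label{action}
k=(1-\nu\mathcal K)\dot v+U'(v),\qquad \mathcal S_\nu[v]=\tfrac14\|k\|^2 .
\end{equation}

Let $v(t)$ be the time reverse of the voltage in the free relaxation from the saddle to the well. It obeys $U'(v)=(1-\nu\mathcal K^*)\dot v$. Hence $k=2\mathcal A\dot v$, where $\mathcal A=1-\nu(\mathcal K+\mathcal K^*)/2$, and $\Delta U=(\dot v,U'(v))=(\dot v,\mathcal A\dot v)$. The Fourier multiplier of $\mathcal A$ is $1-b/(\gamma^2+\Omega^2)$, which lies strictly between $0$ and $1$. The action $\|\mathcal A\dot v\|^2$ is thus smaller than $\Delta U$. For all $0<\nu<1$ we have obtained
\begin{equation}\label{bounds}
(1-\nu)\,\Delta U_\mp\le\Delta_\mp<\Delta U_\mp .
\end{equation}

\medskip
\emph{The optimal path.} We now verify (C) for small $\nu$. Let $\phi_0$ be the solution of $\dot\phi_0=U'(\phi_0)$ that goes from $v_\mp$ to $v_0$ and is halfway at $t=0$. By hyperbolicity, (\ref{action}) puts the connecting forces in one-to-one correspondence with the functions $v=\phi_0+y$, with $y$ in the Sobolev space $H^1(\mathbb R)$. We remove translations by requiring $y(0)=0$. At fixed $U$,
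\begin{equation}
\mathcal S_0[v]=\Delta U+\tfrac14\|\dot v-U'(v)\|^2 ,
\end{equation}
and $\mathcal S_\nu-\mathcal S_0$ is $O(\nu)$, together with its first two derivatives, on bounded sets of $H^1$. These bounds do not depend on $\gamma$.

For the equation $\dot v=U'(v)$, the point $v_0$ attracts forward in time and $v_\mp$ attracts backward in time. Integrating in both directions from $t=0$, we find $\|y\|_{H^1}\le C\|\dot v-U'(v)\|$ whenever the right side is small. In the same way $\|y\|_{H^1}\le C\|\dot y-U''(\phi_0)y\|$. The last inequality says that the Hessian of $\mathcal S_0$ at $\phi_0$ is coercive on $y(0)=0$. For small $\nu$, $\mathcal S_\nu$ is then uniformly convex in a fixed ball of that subspace, and has in it a unique minimizer, at distance $O(\nu)$ from $\phi_0$.

This minimizer is the global one. By (\ref{bounds}) we need only consider paths with $\mathcal S_\nu\le\Delta U$. For them the integral of (\ref{energy}) gives $\|\dot v\|\le\|k\|/(1-\nu)\le C$, so that $\mathcal S_0\le\Delta U+C\nu$. Hence $\|y\|_{H^1}\le C\sqrt\nu$, and the path lies in the ball. Finally, the Hessian at the minimizer is the form $\frac12(\zeta,(1-Q)\zeta)$ written in the coordinate $y$. It is positive definite on a subspace of codimension one, so the eigenvalue $1$ of $Q$ is simple.

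Thus (C) holds for $\nu<\nu_0$, where $\nu_0>0$ depends only on $U$. The constant $\nu_0$ can be chosen uniformly when $(a,b/\gamma)$ ranges over a compact subset of $\{0<a<1,\ 0\le4b/\gamma<(1-a)^2\}$. The result therefore covers fast recovery at any admissible $b/\gamma$, and also any recovery rate $\gamma$ when $b$ is small. Evaluating $\mathcal S_\nu$ at $\phi_0$, we get
\begin{equation}\label{first}
\Delta_\mp=\Delta U_\mp-\frac b\gamma\iint_{t'<t}e^{-\gamma(t-t')}\dot\phi_0(t)\dot\phi_0(t')\,dt'dt+O(\nu^2).
\end{equation}
By (\ref{rate}) and (\ref{bounds}), the reduction to the nullcline underestimates both rates by factors that grow exponentially with $1/D$.

We also need $\Lambda_\mp$. The Euler-Lagrange equation states that $h$ is orthogonal to $(1-\nu\mathcal K)\dot y+U''(v)y$ for all $y\in H^1$. Since $h$ decays exponentially, this extends to a smooth $y$ that is constant for large $|t|$. Fix such a $y$, equal there to the values of $f/U''$ at the two end points. Then
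\[
2\Lambda=\big(h,\ f(v)-U''(v)y-(1-\nu\mathcal K)\dot y\big),
\]
and both factors are within $O(\nu)$ in $L^2$ of their values at $\nu=0$, where $h=2\dot\phi_0$. It follows that
\begin{equation}\label{lambda}
\Lambda_--\Lambda_+=\int_{v_-}^{v_+}f(v)\,dv+O(\nu).
\end{equation}
The integral equals $v_+$ for an applied current and $v_+^3/3-v_+^2/2$ for a modulated threshold. Decreasing $\nu_0$ if necessary, we have $\Lambda_-\ne\Lambda_+$ in both cases.

The range $\nu<\nu_0$ contains optimal paths that graze the separatrix. Fix $\gamma<a(1-a)$ and let $b\to0$, a limit in which (\ref{vz}) is regular. At the saddle, the equations for $(\phi,p)$ have two stable exponents. One is near $-a(1-a)$. The other is near $-\gamma$, and its eigenvector lies along the separatrix and has $p=0$. At $b=0$ the variable $z=\mathcal K\dot\phi_0/\gamma$ decays only as $e^{-\gamma t}$, so the orbit is not on the strong stable manifold. By continuity the same is true for small $b$, and then $|p|=o(|\phi-x_0|)$. If the quasipotential $V$ were twice differentiable at the saddle, the relation $p=\nabla V(\phi)$ would force its Hessian to be singular. The assumptions of Ref.~\cite{br} thus fail here, while (\ref{rate}) holds.

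\medskip
\emph{The power spectrum.} The rest of this section uses only (A)--(C), and applies to any system (\ref{sde}) that satisfies them. We consider frequencies $0\le\omega\le e^{-\eta/D}$, where $\eta>0$ is fixed and arbitrary, and we put
\begin{equation}
j=\frac{K_-K_+}{K_-+K_+}\simeq q_\pm K_\pm .
\end{equation}
By (\ref{stationary}) and (\ref{crude}),
\begin{equation}\label{rare}
\mathrm{Prob}_{\rm st}\{\sigma\text{ changes during }[0,2T]\}\le j\,e^{o(1/D)} .
\end{equation}

By (\ref{spectral}), the stationary covariance of $\sigma(0)$ and $\sigma(t)$ is $c_0e^{-\kappa t}+O(e^{-ct})$ for $t\ge T$. By (\ref{rare}), for $t\le T$ it stays within $je^{o(1/D)}$ of its initial value $n_+^{\rm st}n_-^{\rm st}\simeq j/\kappa$. Hence $c_0\simeq j/\kappa$, and the covariance differs from $c_0e^{-\kappa|t|}$ by at most $je^{o(1/D)}$ in $L^1$. This error is negligible, because $\kappa$ and $\omega$ are exponentially small. The noise background is therefore
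\begin{equation}\label{spectrum}
S(\omega)\simeq\frac{2j}{\kappa^2+\omega^2}.
\end{equation}

\medskip
\emph{The response.} Let a constant signal be switched on at $t=0$ in the stationary state, and let $\Gamma(t)=\partial_\epsilon\langle\sigma(t)\rangle$ at $\epsilon=0$. The susceptibility is $\chi(\omega)=\int_0^\infty e^{-i\omega t}d\Gamma(t)$. Girsanov's theorem and stationarity give
\begin{equation}
G(t)\equiv\Gamma(t)-\Gamma(t-1)=\frac{\langle\sigma(t)\mathcal M\rangle_{\rm st}}{2D},\qquad
\mathcal M=\int_0^1f\cdot\xi\,dt ,
\end{equation}
where the integral is of It\^o type.

By (\ref{spectral}), $G(t)=c_1e^{-\kappa t}+O(D^{-1/2}e^{-ct})$ for $t\ge T+1$. For $t\le T+1$ we may replace $\sigma(t)$ by $\sigma(t)-\sigma(0)$, because $\langle\sigma(0)\mathcal M\rangle=0$. H\"older's inequality, with exponent arbitrarily close to one, and (\ref{rare}) then give $|G(t)|\le je^{o(1/D)}$.

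To find $c_1$ we have to differentiate (\ref{flux}) with respect to $\theta$. Through the Girsanov density, the left side of (\ref{flux}) extends to an entire function of $\theta$. The modulus of this density is at most its value at $\mathrm{Re}\,\theta$ times $\exp[C(\mathrm{Im}\,\theta)^2DT]$, and $DT\le L$. By the estimate for $\langle|\sigma(3T)-\sigma(2T)|\rangle$, the entire function divided by $TK_\mp$ is bounded on compact sets, uniformly in $D$. By Vitali's theorem its derivative at $\theta=0$ tends to $\Lambda_\mp$.

We now apply (\ref{stationary}) to $F(X)=\partial_\epsilon\langle\sigma(2T)-\sigma(T)\rangle_X$, whose norm is $O(1/D)$. Since $\epsilon=\theta D$, the result is
\[
\Gamma(2T)-\Gamma(T)=\frac{Tj}{D}\,[\Lambda_--\Lambda_++o(1)] .
\]
The left side is the sum of $G(t)$ over $t=T+1,\dots,2T$, and $\kappa T\to0$. Hence $c_1=(j/D)[\Lambda_--\Lambda_++o(1)]$. The Fourier transform of $G$ is $\chi(\omega)(1-e^{-i\omega})/i\omega$, so that
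\begin{equation}\label{chi}
\chi(\omega)=\frac jD\,\frac{\Lambda_--\Lambda_++o(1)}{\kappa+i\omega}.
\end{equation}

\medskip
\emph{The signal-to-noise ratio.} In linear response \cite{dykman}, the signal $\epsilon_0\sin\omega t$ adds to the spectrum a line of weight $\pi\epsilon_0^2|\chi|^2/2$ at frequency $\omega$. The signal-to-noise ratio is $R=\pi\epsilon_0^2|\chi(\omega)|^2/2S(\omega)$. For $\Lambda_-\ne\Lambda_+$, Eqs.~(\ref{spectrum}) and (\ref{chi}) give
\begin{equation}\label{snr}
R\simeq\frac{\pi\epsilon_0^2}{4D^2}\,(\Lambda_--\Lambda_+)^2\,\frac{K_-K_+}{K_-+K_+},
\end{equation}
uniformly for $0\le\omega\le e^{-\eta/D}$. This has the form predicted by two-state theories \cite{mw,wd}, with every coefficient now determined by the optimal paths.

The right side of (\ref{snr}) has a maximum at a noise level comparable to the barriers. That alone does not prove SR, since the formula is not controlled there. We use instead a known bound \cite{bound}, valid for all $D$, whose proof is short. Consider
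\[
\int_0^te^{-i\omega t'}(\sigma-n_+^{\rm st})\,dt'\qquad\text{and}\qquad\int_0^te^{-i\omega t'}f\cdot\xi\,dt' .
\]
Divided by $t$, their variances tend to $S$ and $2D\langle|f|^2\rangle_{\rm st}$, and their covariance tends to $2D\chi$. The Schwarz inequality gives
\begin{equation}\label{upper}
R\le\frac{\pi\epsilon_0^2}{4D}\,\sup|f|^2 .
\end{equation}

Given any number $N>1$, fix a small $D_2$. By (\ref{snr}) there is $D_1<D_2$ such that $R(D_2)>NR(D_1)$ for all $\omega\le e^{-\eta/D_1}$. By (\ref{upper}) there is $D_3>D_2$ such that, at these frequencies, $R(D_2)>NR(D)$ for all $D\ge D_3$.

This is our second result. \emph{If} (A)--(C) \emph{hold and $\Lambda_-\ne\Lambda_+$, the signal-to-noise ratio obeys} (\ref{snr}). \emph{At low enough frequencies it first rises and then falls, by arbitrarily large factors, as the noise increases. In particular, the bistable FHN model with $b<\nu_0\gamma^2$ exhibits SR, both for an applied current and for a modulated threshold.}

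\section{Conclusions}

We have obtained the escape rates, the kinetic equations and the signal-to-noise ratio of bistable nonpotential systems, with relative errors that vanish with the noise. For the FHN model with small $b/\gamma^2$ this confirms the qualitative conclusion of Ref.~\cite{apr} and corrects its Arrhenius exponents. The optimal fluctuation leaves the nullcline and thereby lowers the barrier, by the amount given in (\ref{first}).

The systems treated by Nectoux \cite{nectoux} satisfy (B) and (C) automatically. For them the action of a connecting path is $V(x_0)-V(x_\mp)+\frac14\|\dot\phi-\nabla V-\ell\|^2$. The field $\nabla V+\ell$ has a one-dimensional stable manifold at the saddle, with one branch coming from each well, so the minimizer is unique and nondegenerate. Apart from the conditions at infinity, our rate formula thus covers his setting, where it must coincide with the formula of Bouchet and Reygner. It also covers drifts with no such decomposition, grazing optimal paths, and noise acting on a single variable.

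Some limitations remain. Hypothesis (C) has to be checked for each model, and a condition of this kind is to be expected, since the prefactor found in Ref.~\cite{ms93} diverges where the optimal path bifurcates. For the FHN model we have proved (C) only below a constant $\nu_0$ that we have not evaluated, although (\ref{bounds}) holds for all $b<\gamma^2$. The determinant in (\ref{rate}) is not in general available in closed form. The signal-to-noise ratio is that of the two-state output in linear response, and our argument shows that it peaks without locating the peak. Multiplicative noise, limit cycles and the excitable regime are not covered.

\end{document}
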